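# Curvature-dimension bounds for warped products with Alexandrov base and non-smooth fibre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ketterer conjectured that his curvature-dimension bound for warped products holds when the base is an Alexandrov space and the fibre is a CD space. We prove this for every essentially non-branching fibre, and for every fibre when the curvature bound of the base is 0. In the remaining case we prove the reduced condition CD\* and the sharp CD inequality at each fixed time. The proof rests on a transfer theorem: it is enough to test one-dimensional fibres.

## 1. Introduction

Metric measure spaces are proper and geodesic, with a Radon measure of full support. Let $\mathrm{sn}_k$ solve $u''+ku=0$, $u(0)=0$, $u'(0)=1$. Put
$$\sigma_k^{(t)}(\ell)=\frac{\mathrm{sn}_k(t\ell)}{\mathrm{sn}_k(\ell)},\qquad \tau^{(t)}_{K,n}=t^{1/n}\big(\sigma^{(t)}_{K/(n-1)}\big)^{1-1/n},$$
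with $\sigma_k^{(t)}(\ell)=\infty$ if $k\ell^2\ge\pi^2$, and $\tau^{(t)}_{0,1}=t$. Write $S_n(\mu)=\int\rho^{1-1/n}dm$, where $\rho m$ is the absolutely continuous (a.c.) part of $\mu$.

A space is $CD(K,n)$ [St] if any a.c. $\mu_i=\rho_im\in\mathcal P_2$ admit an optimal coupling $\pi$ and a geodesic $(\mu_t)$ of a.c. measures such that
$$S_{n'}(\mu_t)\ge\int\Big[\tau^{(1-t)}_{K,n'}(\ell)\rho_0(x_0)^{-1/n'}+\tau^{(t)}_{K,n'}(\ell)\rho_1(x_1)^{-1/n'}\Big]d\pi \tag{1.1}$$
for all $t\in(0,1)$ and $n'\ge n$. Here and below, $\ell$ is the distance from $x_0$ to $x_1$. The reduced condition $CD^*(K,n)$ [BS1] asks this for boundedly supported measures, with $\sigma_{K/n'}$ in place of $\tau_{K,n'}$.

Fix $N\ge1$ and $k\in\mathbb R$. Let $\varpi=\pi/\sqrt k$ if $k>0$, and $\varpi=\infty$ otherwise. A *$(k,N)$-fibre* is a $CD((N-1)k,N)$ space $F$ with $\operatorname{diam}F\le\varpi$. The diameter bound is automatic for $N>1$. For a $d$-dimensional base $B$, the space $B\times_f^NF$ is the metric warped product with measure $f^N\mathcal H^d\otimes m_F$.

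### Previous results

- Bacher and Sturm [BS2] proved CD for Euclidean and spherical cones over Riemannian manifolds.
- Ketterer [K1] proved CD for $B\times^N_fF$ when $B\setminus\partial B$ is a Riemannian manifold, $f$ is smooth there, and $F$ is a smooth weighted Finsler manifold. He conjectured the same for Alexandrov bases and CD fibres.
- He later proved the RCD condition for cones over RCD spaces [K2], and for **one-dimensional** bases with **compact RCD** fibres [K3]. Both restrictions are left to future work in [K3].
- For one-dimensional $B$, smooth $f$ and essentially non-branching CD fibres, Calisti, Ketterer and Sämann [CKS] proved the weaker **measure contraction property**. They conjectured CD.

### New results

**Theorem A.** Let $B$ be an Alexandrov space of finite dimension $d\ge1$ and curvature $\ge\kappa$. Let $f:B\to[0,\infty)$ be locally Lipschitz and not identically zero. Assume that $f=0$ on $\partial B$ and that $f$ is $\mathcal F\kappa$-concave, that is, $f''+\kappa f\le0$ along unit-speed geodesics. Assume also:

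- if $\partial B=\emptyset$, then $k\ge\kappa f^2$;
- if $\partial B\ne\emptyset$, then $k\ge0$ and $|\nabla f|\le\sqrt k$ on $\partial B$.

Let $F$ be any $(k,N)$-fibre. Put $C=B\times_f^NF$, $n=N+d$ and $K=(n-1)\kappa$.

1. If $F$ is essentially non-branching, or if $K=0$, then $C$ is $CD(K,n)$.
2. In all cases $C$ is $CD^*(K,n)$. Moreover, any a.c. $\mu_0,\mu_1\in\mathcal P_2(C)$ have an optimal coupling such that, for each $t$, some a.c. $t$-intermediate measure satisfies (1.1) for all $n'\ge n$.
3. If $F$ is RCD, then $C$ is $RCD(K,n)$.

Part 1 removes all smoothness assumptions from the main theorem of [K1]. Its case $d=1$ is the metric conjecture of [CKS], with the usual boundary condition $f|_{\partial B}=0$. It also shows that the Euclidean cone over *any* $CD(N-1,N)$ space, $N>1$, is $CD(0,N+1)$. Part 3 allows bases of any dimension and non-compact fibres.

One point of the conjecture in [K1] is not settled here. If $\kappa\neq0$ and $F$ is not essentially non-branching, we do not show that the intermediate measures in part 2 can be chosen on a single geodesic.

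Theorem A is deduced from the following result.

**Theorem B (transfer theorem).** Let $(B,d_B,m_B)$ be a metric measure space and $f:B\to[0,\infty)$ locally Lipschitz, with $m_B\{f=0\}=0$. If $k\le0$, assume $f>0$. Let $K\in\mathbb R$ and $n>1$, and suppose:

> **(H)** For every compact interval $I$ with $0<|I|<\varpi$ and every positive solution of $g''+kg=0$ on $I$, the space $(B\times_fI,\ m_B\otimes g^{N-1}dr)$ is non-branching and $CD(K,n)$.

Then conclusions 1 and 2 hold for $C=(B\times_fF,\ m=m_B\otimes m_F)$ and every $(k,N)$-fibre $F$.

This also gives a statement without any sectional curvature assumption.

**Corollary C.** Let $B$ be a complete Riemannian $d$-manifold without boundary, and let $f>0$ be smooth, with
$$\mathrm{Ric}_B-N\nabla^2f/f\ge K,\qquad f\Delta f+(N-1)|\nabla f|^2+Kf^2\le(N-1)k .$$
Then conclusions 1 and 2 hold for $B\times_f^NF$, with $n=N+d$, for every $(k,N)$-fibre $F$.

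### Method

We attach a segment of length $\varepsilon$ in the fibre direction to each endpoint of the transport. We then replace the fibre coordinates by finitely many labels. For fixed labels the transport takes place in $B\times_fI$, where (H) applies. The resulting Jacobian inequalities survive in the limit, and we combine them with a codimension-one inequality in $F$. This bounds the volume of the set of intermediate points (§§3–4). Two convexity arguments turn the volume bound into an entropy bound, with no non-branching assumption (§5).

Several ideas have precedents. Discretisation appears in the tensorisation arguments of [St, BS1], and reduction to one-dimensional fibres in [CKS]. Conditioning on level sets of an intermediate potential comes from Cavalletti and Milman [CMi]. For essentially non-branching spaces, a strong Brunn–Minkowski inequality is known to imply CD [MPR].

## 2. Preliminaries

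### Optimal transport

We use Kantorovich duality, stability, gluing and measurable selection freely [V]. The mass of a measure $\pi$ is written $|\pi|$.

**(F1)** For $n>1$, the functional $S_n$ is monotone, subadditive, and additive on mutually singular measures. It is weakly upper semicontinuous on measures supported in a fixed compact set. If a probability measure $\mu$ is concentrated on $Z$, then $S_n(\mu)\le m(Z)^{1/n}$.

**(F2)** In an essentially non-branching $CD(K,n)$ space, the optimal dynamical plan from an a.c. measure to any measure is unique and induced by a map [CMo]. Suppose both ends are a.c. Then all marginals $\rho_tm$ are a.c., each evaluation $\gamma\mapsto\gamma_t$ is injective on a set of full measure, and almost surely
$$\rho_t(\gamma_t)^{-1/n}\ge\tau_{K,n}^{(1-t)}(\ell)\rho_0(\gamma_0)^{-1/n}+\tau_{K,n}^{(t)}(\ell)\rho_1(\gamma_1)^{-1/n}.$$
Conversely, this pointwise inequality implies CD [St, CMi].

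**(F3)** Let $\mu_0,\mu_1$ be compactly supported probability measures, not necessarily a.c., in a $CD(K,n)$ space with $n>1$. Suppose that all their optimal couplings have lengths in a compact interval $L$ on which $\tau_{K,n}$ is finite. Then some optimal dynamical plan satisfies, for all $s$,
$$S_n(\mu_s)\ge\big(\min_L\tau_{K,n}^{(1-s)}\big)S_n(\mu_0)+\big(\min_L\tau_{K,n}^{(s)}\big)S_n(\mu_1).$$

To prove (F3), replace the singular parts by a.c. approximations. This does not decrease $S_n$. Apply (1.1) and pass to the limit using (F1). The pairs with length outside a given neighbourhood of $L$ have mass tending to 0. By Hölder's inequality, so does their contribution to $\int\rho_i^{-1/n}d\pi$.

### Geodesics

Until the end of §6 we assume the hypotheses of Theorem B. **Until §6.2 we also assume $\operatorname{diam}F<\varpi$ if $k>0$.** Put $C_+=\{f>0\}\times F$ and $\Sigma=B\times_f\mathbb R$.

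Let $D(p,q,r)$ be the distance in $\Sigma$ from $(p,0)$ to $(q,r)$, where $r\ge0$. It is continuous and nondecreasing in $r$, and $D(p,q,0)=d_B(p,q)$. We use two facts from [AB2, §4].

- For any geodesic fibre, the distance from $(p,y)$ to $(q,y')$ is $D(p,q,d_F(y,y'))$.
- Along a geodesic on which $f>0$, the fibre component is a reparametrised geodesic with speed $J/f^2$, where $J$ is constant.

Call a geodesic $[0,1]\to\Sigma$ from $(q_0,r_0)$ to $(q_1,r_1)$ *admissible* if $f(q_0),f(q_1)>0$ and $0\le r_1-r_0<\varpi$.

**Lemma 1.**

(a) Admissible geodesics avoid $\{f=0\}$. Two of them coincide if they agree at some $t\in(0,1)$ and at one of the times $0,1$.

(b) Suppose a subarc of an admissible geodesic has duration $s$, base endpoints $q,p$ and fibre length $\Theta>0$. Then for all $\vartheta\ge0$,
$$\frac{D(q,p,\vartheta)^2}{2s}\le\frac{D(q,p,\Theta)^2}{2s}+J\,\frac{\vartheta^2-\Theta^2}{2\Theta}.$$
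In particular, $D(q_0,q_1,\cdot)$ is strictly increasing on $[0,\varpi)$ when $f(q_0),f(q_1)>0$.

*Proof.* (a) Suppose the geodesic meets a zero $o$ of $f$. Then its length is $d_B(q_0,o)+d_B(o,q_1)$. By monotonicity of $D$, the broken horizontal paths through $o$ ending at $(q_1,r_1)$ and at $(q_1,r_1+\delta)$ are both geodesics. For small $\delta>0$ they branch inside a space covered by (H), which is a contradiction.

The fibre coordinate is therefore monotone. Hence two admissible geodesics with a common initial or final point lie in one space covered by (H). The second claim now follows from non-branching.

(b) The fibre component contributes $\frac12\int f^2\dot r^2=J\Theta/2$ to the action. Multiply that component by $\vartheta/\Theta$ to obtain a competitor. ∎

### Contact sets

Let $A_0,A_1\subset C_+$ be compact. Let $\varepsilon\ge0$, with $\operatorname{diam}F+2\varepsilon<\varpi$ if $k>0$. For $x_i=(q_i,y_i,\xi_i)\in A_i\times[0,\varepsilon]$, put
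$$\Theta=\xi_0+d_F(y_0,y_1)+\xi_1,\qquad c_\varepsilon(x_0,x_1)=\tfrac12D(q_0,q_1,\Theta)^2 .$$
Given continuous functions with $\varphi_1(x_1)-\varphi_0(x_0)\le c_\varepsilon(x_0,x_1)$, call the set $\Gamma$ where equality holds an *$\varepsilon$-contact set*. For $\varepsilon=0$ we simply say *contact set*.

Every optimal coupling is concentrated on such a set. Every measure on $\Gamma$ is optimal, and all optimal couplings of its marginals are concentrated on $\Gamma$. The intersection of a contact set with a product of compact sets is again a contact set.

Fix $t\in(0,1)$. For $z=(p,y)\in B\times F$, put $\Theta_i=\xi_i+d_F(y_i,y)$ and
$$h_0(x_0,z)=\varphi_0(x_0)+\frac{D(q_0,p,\Theta_0)^2}{2t},\qquad h_1(x_1,z)=\varphi_1(x_1)-\frac{D(p,q_1,\Theta_1)^2}{2(1-t)}.$$
Let $\psi(z)=\min_{x_0}h_0(x_0,z)$, which is continuous. We have
$$\varphi_1-\varphi_0\le\tfrac12D(q_0,q_1,\Theta)^2\le\tfrac12D(q_0,q_1,\Theta_0+\Theta_1)^2\le\frac{D(q_0,p,\Theta_0)^2}{2t}+\frac{D(p,q_1,\Theta_1)^2}{2(1-t)},$$
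so $h_0\ge\psi\ge h_1$.

Call $(x_0,z,x_1)$ a *contact triple* if $h_0=h_1$. By Lemma 1(b), this means exactly that:

- $(x_0,x_1)\in\Gamma$;
- $y$ lies on a geodesic from $y_0$ to $y_1$;
- $(p,0)$ is the time-$t$ point of an admissible geodesic from $(q_0,-\Theta_0)$ to $(q_1,\Theta_1)$.

We call the last geodesic the *unrolled geodesic*. Let $Z=Z_t(\Gamma)$ be the compact set of middle points of contact triples. For $\varepsilon=0$ it is the set of all $t$-intermediate points in $C$ of pairs in $\Gamma$, and it lies in $C_+$.

**Lemma 2.**

(a) If $(x_0,z,x_1)$ and $(x_0',z,x_1')$ are contact triples, so is $(x_0,z,x_1')$.

(b) The unrolled geodesic depends only on $z$. Its length and the numbers $\Theta_0,\Theta_1,J$ are continuous functions on $Z$. Moreover $\Theta_0,\Theta_1,J\ge c_*\Theta$, where $c_*>0$ is independent of the $\varphi_i$ and of small $\varepsilon$.

(c) For a contact triple with $\Theta>0$ and any $y'\in F$,
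$$-J\,\frac{(\xi_1+d_F(y_1,y'))^2-\Theta_1^2}{2\Theta_1}\ \le\ \psi(p,y')-\psi(z)\ \le\ J\,\frac{(\xi_0+d_F(y_0,y'))^2-\Theta_0^2}{2\Theta_0}. \tag{2.1}$$

*Proof.* (a) All four values of $h_0,h_1$ equal $\psi(z)$.

(b) The unrolled geodesic of $(x_0,z,x_1')$ agrees with that of the first triple at times $0,t$. It agrees with that of the second at times $t,1$. By Lemma 1(a), all three coincide.

The admissible geodesics in question belong to a compact family of curves avoiding $\{f=0\}$. So $f$ is bounded above and away from zero on them. Together with uniqueness and $\dot r=J/f^2$, this gives the remaining claims.

(c) Combine $h_0\ge\psi\ge h_1$ with Lemma 1(b). ∎

## 3. A codimension-one inequality in the fibre

In this section $N>1$. For $R_0,R_1>0$ with $R_0+R_1<\varpi$, put
$$\sigma_0=\frac{\mathrm{sn}_k(R_1)}{\mathrm{sn}_k(R_0+R_1)},\qquad \sigma_1=\frac{\mathrm{sn}_k(R_0)}{\mathrm{sn}_k(R_0+R_1)},\qquad P(W_0,W_1)=\Big(\sum_i\sigma_iW_i^{\frac1{N-1}}\Big)^{N-1}. \tag{3.1}$$

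Let $u:F\to\mathbb R$ be 1-Lipschitz. Let $Y_0,Y_1\subset F$ be compact, with
$$-u(Y_0)\subset[R_0-\varepsilon,R_0],\qquad u(Y_1)\subset[R_1-\varepsilon,R_1].$$
A *ray* is a geodesic from some $y_0\in Y_0$ to some $y_1\in Y_1$ of length $u(y_1)-u(y_0)$. Let $\mathcal R$ be the union of all rays. It is compact.

**Lemma 3.** If $\nu_0,\nu_1$ are the laws of the endpoints of a random ray, then
$$\liminf_{\delta\downarrow0}\frac{m_F(\mathcal R\cap\{0\le u\le\delta\})}{\delta}\ \ge\ \frac{1-o(1)}{\varepsilon}\,P\big(S_N(\nu_0)^N,S_N(\nu_1)^N\big).$$
Here $o(1)\to0$ as $\varepsilon\to0$, uniformly in $u,Y_i,\nu_i$ and locally uniformly in $(R_0,R_1)$.

*Proof.* Write $S=S_N$.

*Step 1: choosing good half-rays.* Let $\nu$ be the law of the point where the random ray meets $\{u=0\}$. Every coupling of $\nu_i$ and $\nu$ has length at least $|u(y_i)|$, and one coupling attains equality. Hence all optimal couplings attain equality.

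By (F3), there is an optimal dynamical plan from $\nu_i$ to $\nu$ whose marginals satisfy
$$S(\mu_{i,s})\ge(1-O(s))S(\nu_i).$$
Glue the two plans along $\nu$. This gives a new random ray. Let $\nu_i^b$ be the law of the point with $|u|=b$ on its $i$-th half.

*Step 2: passing to thinner slabs.* We claim that for $0<l\le\varepsilon$ there is an interval $H_i$ of length $l$, within $O(\sqrt\varepsilon)$ of $R_i$, such that
$$\nu_i':=\frac1l\int_{H_i}\nu_i^b\,db\qquad\text{satisfies}\qquad S(\nu_i')\ge(1-o(1))(l/\varepsilon)^{1/N}S(\nu_i). \tag{3.2}$$

Write $R=R_i$ and $\omega=\sqrt\varepsilon$. Let $H=[(1-2\omega)(R-\varepsilon),(1-\omega)R]$. For small $\varepsilon$ we have $H\subset(0,R-\varepsilon]$ and $|H|=(1+o(1))\omega R$. The substitution $b=(1-s)|u(y_i)|$ on each half-ray gives
$$\int_H\nu_i^b\,db\ \ge\ (R-\varepsilon)\int_\omega^{2\omega}\mu_{i,s}\,ds .$$
On $\operatorname{supp}\mu_{i,s}$ we have $(1-s)(R-\varepsilon)\le|u|\le(1-s)R$. So a given point lies in this support for a set of times $s$ of measure at most $\varepsilon/(R-\varepsilon)$. Hölder's inequality in $s$ yields
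$$S\Big(\int_\omega^{2\omega}\mu_{i,s}\,ds\Big)\ge\Big(\frac{R-\varepsilon}{\varepsilon}\Big)^{1/N}\int_\omega^{2\omega}S(\mu_{i,s})\,ds .$$
Therefore
$$S\Big(\int_H\nu_i^b\,db\Big)\ge(1-o(1))\,|H|\,\varepsilon^{-1/N}S(\nu_i).$$
Cover $H$ by $(1+o(1))|H|/l$ subintervals of length $l$. By subadditivity, one of them satisfies (3.2).

*Step 3: transport between the thin slabs.* Fix $\theta_0,\theta_1>0$ with $\theta_0+\theta_1=1$, and let $\lambda_*=R_0/(R_0+R_1)$. For small $\delta$, apply Step 2 with
$$l_0=\theta_0\delta/(1-\lambda_*),\qquad l_1=\theta_1\delta/\lambda_*.$$
Write $H_0=[b_0-l_0,b_0]$ and $H_1=[b_1,b_1+l_1]$.

Let $\zeta$ be uniform on $[0,1]$ and independent of the ray. The points of the ray at the levels $u=-b_0+l_0\zeta$ and $u=b_1+l_1\zeta$ couple $\nu_0'$ and $\nu_1'$. In this coupling the distance equals the increment of $u$, and the levels are matched monotonically.

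Since $u$ is 1-Lipschitz and the monotone coupling is the unique optimal one on $\mathbb R$, every optimal coupling of $\nu_0',\nu_1'$ has these two properties. Its geodesics join points of $\mathcal R$, and $u$ increases at unit rate along them. Hence they are subarcs of rays. At time $\lambda=b_0/(b_0+b_1)=\lambda_*+o(1)$ they satisfy
$$0\le u\le(1-\lambda)l_0+\lambda l_1\le(1+o(1))\delta .$$
Now (F1), (F3) and (3.2) give
$$m_F\big(\mathcal R\cap\{0\le u\le(1+o(1))\delta\}\big)^{1/N}\ge(1-o(1))\Big(\frac\delta\varepsilon\Big)^{1/N}\sum_i\theta_i^{1/N}\sigma_i^{1-1/N}S(\nu_i).$$
The errors are independent of $\delta$ and $\theta_i$. Let $\delta\downarrow0$, and then take the supremum over $(\theta_0,\theta_1)$. ∎

## 4. The volume of the set of intermediate points

Fix $t\in(0,1)$. Write $\tau_0=\tau_{K,n}^{(1-t)}$ and $\tau_1=\tau^{(t)}_{K,n}$.

**Proposition 4.** Let $\pi$ be a finite measure on a contact set $\Gamma$. Suppose its marginals satisfy $v_i\mu_i\le m$ for constants $v_i>0$. Let $T_i\in(0,\infty)$ be constants with $T_i\le\tau_i(\ell)$ on $\Gamma$. Then
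$$m(Z_t(\Gamma))\ge\big(T_0v_0^{1/n}+T_1v_1^{1/n}\big)^n\,|\pi| .$$

*Proof.* We may assume that $|\pi|=1$ and that $T_i<\tau_i(\ell)$ on $\Gamma$. Put $\beta_i=T_iv_i^{1/n}$ and $M=(\beta_0+\beta_1)^n$.

**Step 1: attaching segments.** Extend $\varphi_i$ to $A_i\times[0,\varepsilon]$, independently of $\xi_i$. Let $e=c_\varepsilon-\varphi_1+\varphi_0\ge0$. Choose $\delta_\varepsilon>0$, tending to 0 with $\varepsilon$, such that $e\le\delta_\varepsilon^2$ on $\Gamma\times[0,\varepsilon]^2$.

Consider the transport problem between the measures $\mu_i\otimes\varepsilon^{-1}d\xi$ with cost $\min(e,\delta_\varepsilon)$. Its value is at most $\delta_\varepsilon^2$. So an optimal plan gives mass at most $\delta_\varepsilon$ to $\{e\ge\delta_\varepsilon\}$.

Add continuous Kantorovich potentials of this problem to the $\varphi_i$. The sums define an $\varepsilon$-contact set $\Gamma^\varepsilon\subset\{e\le\delta_\varepsilon\}$, which carries the restriction of the optimal plan to $\{e<\delta_\varepsilon\}$. Let $\hat\mu_i$ be the marginals of that restriction. Then
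$$\hat\mu_i\le\mu_i\otimes\varepsilon^{-1}d\xi,\qquad|\hat\mu_i|\ge1-\delta_\varepsilon .$$
As $\varepsilon\to0$, all limit points of the sets $\Gamma^\varepsilon$ lie in $\Gamma$. In particular $\tau_i(\sqrt{2c_\varepsilon})>T_i$ on $\Gamma^\varepsilon$ for small $\varepsilon$. In Steps 2–4, the symbols $h_i$, $\psi$ and $Z^\varepsilon$ refer to $\Gamma^\varepsilon$.

**Step 2: Jacobians from the model spaces.** A *configuration* is a tuple $(x_0,x_1,p,r_0,r_1)$ such that:

- $r_0+r_1=d_F(y_0,y_1)$ and $\Theta_i:=r_i+\xi_i\ge0$;
- $(p,0)$ is a $t$-intermediate point of $(q_0,-\Theta_0)$ and $(q_1,\Theta_1)$ in $\Sigma$.

We construct a measure $\eta$ on configurations with two extra coordinates $w_0,w_1\in[0,\infty]$. Its $x_i$-marginals will be $\hat\mu_i$, and $(x_0,x_1)\in\Gamma^\varepsilon$ almost everywhere. It will satisfy
$$(p,r_i,y_i)_\#(w_i\eta)\le\varepsilon^{-1}\,m_B\otimes dr\otimes m_F \tag{4.1}$$
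and, almost everywhere on $\{\Theta>0\}$,
$$\sum_i\beta_i\big(g_i^{N-1}/w_i\big)^{1/n}\le(\sigma_0g_0+\sigma_1g_1)^{(N-1)/n}\qquad\text{for all }g_0,g_1>0. \tag{4.2}$$
Here $\sigma_i$ is given by (3.1) with $R_i=\Theta_i$.

Take a compact subset of $F$ containing the projections of $A_0$ and $A_1$. Partition it into finitely many Borel sets of diameter at most $1/j$. Collapse each set to one of its points, called its *label*. Let $m_F^j$ and $\hat\mu_i^j$ be the images of $m_F$ (restricted to the compact set) and of $\hat\mu_i$.

Take a $c_\varepsilon$-optimal coupling of $\hat\mu_0^j$ and $\hat\mu_1^j$. For each pair, choose measurably a geodesic $\gamma$ in $\Sigma$ from $(q_0,-\xi_0)$ to $(q_1,d_F(y_0,y_1)+\xi_1)$. Writing $\gamma_t=(p,r_0)$ defines a configuration.

Fix a label $y_0$. By cyclical monotonicity, the geodesics with this initial label form an optimal dynamical plan. It has a.c. ends and lies in some $B\times_fI$ with $|I|<\varpi$. Let $\varrho_s$ be its densities with respect to $m_B\otimes dr$, and define
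$$w_0=v_0\,\varrho_0(\gamma_0)/\varrho_t(\gamma_t).$$
Since $v_0\varrho_0\le m_F^j(\{y_0\})/\varepsilon$, inequality (4.1) holds for $i=0$ with $m_F^j$ in place of $m_F$.

Define $w_1$ symmetrically, by fixing $y_1$ and measuring the fibre coordinate from the other end. Then (4.1) holds for $i=1$ in the same sense.

Now fix both labels. This multiplies the plan with initial label $y_0$ by a function of $\gamma$. By the injectivity in (F2), the densities $\varrho_0(\gamma_0)$ and $\varrho_t(\gamma_t)$ are multiplied by the same factor. The same holds at the other end. So the plan with both labels fixed satisfies
$$\varrho_t(\gamma_t)/\varrho_i(\gamma_i)=v_i/w_i\qquad(i=0,1).$$
These ratios also survive further restriction.

Restrict to the geodesics lying over a rational interval $I'$ with $|I'|<\varpi$. Apply (H) and (F2) to a countable dense set of positive solutions $g$ on $I'$. For a geodesic with $0<\Theta<\varpi$, the solution with prescribed end values $g_0,g_1>0$ is positive on a neighbourhood of its fibre interval. Its value at $\gamma_t$ is $\sigma_0g_0+\sigma_1g_1$. Hence (4.2) holds almost everywhere on the open set
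$$\{\Theta>0,\ \tau_0(\sqrt{2c_\varepsilon})>T_0,\ \tau_1(\sqrt{2c_\varepsilon})>T_1\}.$$

Let $\eta$ be a weak subsequential limit as $j\to\infty$. Its $(x_0,x_1)$-marginal is optimal between $\hat\mu_0$ and $\hat\mu_1$, so it is concentrated on $\Gamma^\varepsilon$. Inequality (4.1) passes to the limit by lower semicontinuity. Inequality (4.2) passes to the limit because its failure is an open condition.

**Step 3: conditioning on the level of $\psi$.** Fix $\theta>0$. In Steps 3 and 4, $o(1)$ refers to $\varepsilon\to0$ with $\theta$ fixed, and we consider only configurations with $(x_0,x_1)\in\Gamma^\varepsilon$ and $\Theta>\theta$.

By Lemma 2(b), $r_i\ge c_*\theta-\varepsilon>0$. So a configuration gives a contact triple, by choosing $y$ at distance $r_0$ from $y_0$ on a geodesic to $y_1$. The numbers $\Theta_0,\Theta_1,J$ and $a:=\psi(p,y)=h_0(x_0,(p,y))$ do not depend on this choice. They are continuous functions of the configuration.

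Choose finitely many disjoint compact sets $Q$ of values of $(\Theta_0,\Theta_1,J)$, each of diameter at most $\varepsilon^2$, which together carry $\eta$-mass at least $\eta\{\Theta>\theta\}-\varepsilon$. By Lemma 2(b), they define **disjoint** compact sets $Z_Q\subset Z^\varepsilon$.

Fix one $Q$, and let $\eta_Q$ be the corresponding restriction of $\eta$. Put $R_i=\max_Q\Theta_i$ and $J_Q=\max_QJ$. On this cell,
$$r_i\in[R_i-\varepsilon-\varepsilon^2,R_i],\qquad J=(1+o(1))J_Q.$$

Take two configurations of the cell with the same $(p,y_0)$ and with $r_0'\le r_0$. By (2.1),
$$a-a'\ge(1-o(1))J_Q\,(r_0-r_0').$$
So for fixed $(p,y_0)$, the level $a$ is a function of $r_0$ that expands distances by at least the factor $(1-o(1))J_Q$. The same holds for $(p,y_1)$ and $r_1$, with the monotonicity reversed. Hence (4.1) gives
$$(p,a,y_i)_\#(w_i\eta_Q)\le\frac{1+o(1)}{\varepsilon J_Q}\,m_B\otimes da\otimes m_F. \tag{4.3}$$

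By (4.1) the $w_i$ are finite almost everywhere, and by (4.2) they are bounded away from zero. So $(p,a)_\#\eta_Q$ has a density $\lambda(p,a)$ with respect to $m_B\otimes da$.

For almost every $(p,a)$ with $\lambda>0$, let $\mathbb E$ be the conditional expectation given $(p,a)$. Let $\nu_i$ be the conditional law of $y_i$. By (4.3), $\nu_i$ has a density whose reciprocal is at least $(1-o(1))\varepsilon J_Q\lambda\,\mathbb E[w_i\mid y_i]$. Put
$$W_i=\big(\mathbb E\,w_i^{-1/n}\big)^{-n}.$$
Assume for now that $N>1$. Jensen's inequality and the monotonicity of power means give
$$S_N(\nu_i)^N\ge(1-o(1))\,\varepsilon J_Q\lambda\,W_i. \tag{4.4}$$
Taking the expectation of (4.2) with $g_i=W_i^{1/(N-1)}$ gives
$$P(W_0,W_1)\ge(1-o(1))M. \tag{4.5}$$

**Step 4: applying Lemma 3.** Keep $(p,a)$ fixed. The signed distance
$$u=d_F(\cdot,\{\psi(p,\cdot)\le a\})-d_F(\cdot,\{\psi(p,\cdot)\ge a\})$$
is 1-Lipschitz, because $F$ is geodesic. Let $Y_i$ be the compact set of all $y_i$ occurring in configurations of the cell with these values of $(p,a)$.

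By (2.1), $\psi(p,\cdot)<a$ on the open ball of radius $r_0$ about $y_0$. Likewise $\psi(p,\cdot)>a$ on the open ball of radius $r_1$ about $y_1$. Thus $u(y_0)=-r_0$ and $u(y_1)=r_1$. It follows that $\nu_0,\nu_1$ are the endpoint laws of a random ray.

Apply Lemma 3 with thickness $\varepsilon+\varepsilon^2$. With (4.4) and (4.5), it gives
$$\liminf_{\delta\downarrow0}\delta^{-1}m_F(\mathcal R\cap\{0\le u\le\delta\})\ge(1-o(1))\,J_Q\,\lambda(p,a)\,M. \tag{4.6}$$

Consider any ray. Its endpoints $y_0$ and $y_1'$ come from two configurations of the cell. If it meets $\{u=0\}$ at $y$, then $d_F(y_0,y)=r_0$ and $d_F(y,y_1')=r_1'$. Therefore
$$h_0(x_0,(p,y))=a=h_1(x_1',(p,y)),$$
and $(x_0,(p,y),x_1')$ is a contact triple. Its unrolled geodesic agrees with that of the first configuration at times $0$ and $t$, and hence everywhere. So $y$ belongs to the slice $Z_{Q,p}=\{y:(p,y)\in Z_Q\}$.

Using (2.1) once more, we obtain for $\delta\le\varepsilon$
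$$\mathcal R\cap\{0\le u\le\delta\}\subset\big\{y':\ d_F(y',Z_{Q,p})\le\delta,\ \ a\le\psi(p,y')\le a+(1+o(1))J_Q\delta\big\}.$$
A given $y'$ lies in the right-hand side for a set of levels $a$ of length at most $(1+o(1))J_Q\delta$. Insert this larger set in (4.6) and integrate in $a$. Fatou's lemma, Fubini's theorem and the compactness of $Z_{Q,p}$ give
$$m_F(Z_{Q,p})\ge(1-o(1))M\int\lambda(p,a)\,da .$$
Integrating in $p$ and summing over $Q$, we get
$$m(Z^\varepsilon\cap\{\Theta\ge\theta\})\ge(1-o(1))\,M\,\big(\eta\{\Theta>\theta\}-\varepsilon\big). \tag{4.7}$$

If $N=1$, the expectation of (4.2) gives $\max_iW_i\ge M$. The fibre is $CD(0,N')$ for every $N'>1$, so we use Lemma 3 and (4.4) with parameters $(0,N')$. Then $P(W_0,W_1)\ge(1-o(1))c_*^{N'-1}M$. So (4.7) holds with the extra factor $c_*^{N'-1}$. This factor is removed by letting $N'\downarrow1$ after $\varepsilon\to0$ below.

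**Step 5: the limit and the horizontal part.** Along a sequence $\varepsilon\to0$, the projections of $\eta$ to $A_0\times A_1$ converge to a coupling $\pi'$ of $\mu_0,\mu_1$ on $\Gamma$. All limit points of the sets $Z^\varepsilon\cap\{\Theta\ge\theta\}$ lie in the compact set $Z\cap\{\Theta\ge\theta\}$, where $Z=Z_t(\Gamma)$. Passing to the limit in (4.7), and then letting $\theta\downarrow0$, gives
$$m(Z\cap\{\Theta>0\})\ge M\,\pi'\{y_0\ne y_1\}. \tag{4.8}$$

Next, $(B,m_B)$ is $CD(K,n)$. Indeed, lift an optimal dynamical plan in $B$ horizontally to $B\times_fI$, with an independent fibre coordinate of law proportional to $g^{N-1}dr$. The lift is optimal, and its pointwise inequality (F2) is the required inequality in $B$.

Disintegrate $\pi'|_{\{y_0=y_1\}}=\int\pi_y\,dm_F(y)$. For almost every $y$, the marginals of $\pi_y$ are at most $m_B/v_i$, and the $\varphi_i(\cdot,y)$ are Kantorovich potentials for them. The CD inequality in $B$ and (F1) give
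$$m_B\{p:(p,y)\in Z,\ \Theta(p,y)=0\}\ge M|\pi_y| .$$
Integrate in $y$ and add (4.8). ∎

## 5. From volume to entropy

A *plan* will mean a finite measure on a contact set $\Gamma$ with a.c. marginals $\rho_0m,\rho_1m$. For a plan, put
$$M_t(x_0,x_1)=\big(\tau_0(\ell)\rho_0(x_0)^{-1/n}+\tau_1(\ell)\rho_1(x_1)^{-1/n}\big)^n .$$
Restricting the plan can only increase $M_t$.

The next argument follows the idea of [G, CH].

**Lemma 5.** Let $\chi$ be a continuous map from $A_0\times A_1$ to a metric space. Suppose that, for every $t$ and almost every $z\in Z_t(\Gamma)$, the map $\chi$ is constant on the pairs in $\Gamma$ having $z$ as a $t$-intermediate point. Then for each plan $\pi$, the map $\chi$ agrees $\pi$-a.e. with a function of $x_0$, and also with a function of $x_1$.

By Lemma 2(b), this always applies to $\chi=\ell$.

*Proof.* Suppose $\chi$ is not a function of $x_0$, and disintegrate $\pi$ over $x_0$. By continuity and second countability, there are compact sets $A\subset A_0$ and $V,V'\subset A_1$ such that:

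- $m(A)>0$ and $\chi(A\times V)\cap\chi(A\times V')=\emptyset$;
- $\rho_0(x_0)$, $\pi_{x_0}(V)$ and $\pi_{x_0}(V')$ are positive for all $x_0\in A$.

Reweighting $\pi$ gives a plan on $\Gamma\cap(A\times V)$ with first marginal $m|_A$. After discarding arbitrarily little mass, its second density is bounded. Proposition 4 with $v_0=1$ gives
$$m\big(Z_t(\Gamma\cap(A\times V))\big)\ge(1-O(t))\,m(A).$$
The same holds for $V'$. These two sets are disjoint up to a null set, and they lie in an $O(t)$-neighbourhood of $A$. Letting $t\to0$ gives $m(A)\ge2m(A)$, a contradiction. The statement about $x_1$ is symmetric. ∎

We also need Kellerer's theorem ([Ke]; see [BGMS, Proposition 2.1]). It says that a Borel subset of a product $E_0\times E_1$ which is null for every finite measure with a.c. marginals is contained in $(N_0\times E_1)\cup(E_0\times N_1)$ for some null sets $N_i$.

**Proposition 6.** Every plan $\pi$ on $\Gamma$ satisfies $m(Z_t(\Gamma))\ge\int M_t\,d\pi$.

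*Proof.* By monotone convergence, we may replace each $\tau_i$ by its minimum with a large constant. So assume that the $\tau_i$ are bounded, positive and continuous.

Let $E_i=\{\rho_i>0\}\subset A_i$. By Lemma 5, $\ell=\ell_0(x_0)=\ell_1(x_1)$ holds $\pi$-a.e., for some Borel functions $\ell_i$ on $E_i$. Applying the lemma to $\pi+\pi'$ shows that the same identities hold $\pi'$-a.e. for every plan $\pi'$ on $\Gamma\cap(E_0\times E_1)$.

For a finite measure $\eta$ on $\Gamma$, let $\varrho_i$ be the densities of the a.c. parts of its marginals, and put
$$\Psi(\eta)=\sum_i\int_{E_i}\tau_i(\ell_i)\varrho_i^{1-1/n}\,dm-\Big(1-\frac1n\Big)|\eta| .$$
Each integral is the functional $S_n$ for the reference measure $\tau_i(\ell_i)^nm|_{E_i}$. So $\Psi$ is upper semicontinuous. It tends to $-\infty$ as $|\eta|\to\infty$. Let $\eta$ be a maximiser.

Delete from $E_i$ a null set carrying the singular part of the $i$-th marginal of $\eta$. Put $\zeta_i=\tau_i(\ell_i)\varrho_i^{-1/n}$ on $E_i$, and $\zeta_i=0$ elsewhere. The variations $(1+s\chi)\eta$, with $\chi$ bounded, give
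$$\zeta_0(x_0)+\zeta_1(x_1)=1\qquad\eta\text{-a.e.} \tag{5.1}$$
The variations $\eta+s\pi'$, with $s\downarrow0$, give $\int(\zeta_0+\zeta_1-1)\,d\pi'\le0$ for every plan $\pi'$ on $\Gamma\cap(E_0\times E_1)$. By Kellerer's theorem, after deleting further null sets from the $E_i$,
$$\zeta_0(x_0)+\zeta_1(x_1)\le1\quad\text{and}\quad\ell=\ell_0(x_0)=\ell_1(x_1)\qquad\text{on all of }\Gamma\cap(E_0\times E_1). \tag{5.2}$$

We have $\zeta_i>0$ a.e. on $E_i$. Since (5.2) holds $\pi$-a.e., we also have $\zeta_i<1$ a.e. on $E_i$. Then (5.1) forces $\eta$ to be concentrated on $E_0\times E_1$. Thus $\eta$ is a plan, and $\Psi(\eta)=|\eta|/n$.

We claim that $m(Z_t(\Gamma))\ge|\eta|$. Fix $\delta>0$. Partition $(0,1)$ into countably many intervals on each of which $\zeta$ and $1-\zeta$ vary by a factor at most $1+\delta$. Partition the range of $\ell$ into intervals on which the $\tau_i$ vary by a factor at most $1+\delta$. For each product $Q$ of two such intervals, choose compact sets
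$$A_0^Q\subset\{x_0\in E_0:(\zeta_0,\ell_0)\in Q\},\qquad A_1^Q\subset\{x_1\in E_1:(1-\zeta_1,\ell_1)\in Q\}.$$
By (5.1), we can arrange that the sets $\Gamma_Q=\Gamma\cap(A_0^Q\times A_1^Q)$ carry all but $\delta$ of the mass of $\eta$.

The sets $Z_t(\Gamma_Q)$ are disjoint. Indeed, suppose $(x_0,x_1)\in\Gamma_Q$ and $(x_0',x_1')\in\Gamma_{Q'}$ share an intermediate point. By Lemma 2 they have the same length, and $(x_0,x_1'),(x_0',x_1)\in\Gamma$. By (5.2),
$$\zeta_0(x_0)\le1-\zeta_1(x_1'),\qquad\zeta_0(x_0')\le1-\zeta_1(x_1).$$
This forces $Q=Q'$.

Since $\varrho_i=(\tau_i(\ell_i)/\zeta_i)^n$, Proposition 4 gives $m(Z_t(\Gamma_Q))\ge(1+\delta)^{-2n}\eta(\Gamma_Q)$. Sum over $Q$ and let $\delta\to0$. This proves the claim.

Finally, let $w$ be bounded with $0\le w\le M_t$. The marginals of $w\pi$ have densities $\rho_i\,\mathbb E_\pi[w\mid x_i]$. By Jensen's inequality,
$$\Psi(w\pi)\ge\int M_t^{1/n}w^{1-1/n}d\pi-\Big(1-\frac1n\Big)\int w\,d\pi\ge\frac1n\int w\,d\pi .$$
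So $\int w\,d\pi\le n\Psi(\eta)=|\eta|\le m(Z_t(\Gamma))$. Let $w\uparrow M_t$. ∎

**Proposition 7.** Let $\pi$ be a plan on $\Gamma$ with marginals $\mu_0,\mu_1$. For each $t$ there is a $t$-intermediate measure $\nu=\rho m$ of $\mu_0,\mu_1$ such that
$$\int\min(\rho,c)\,dm\ge\int\min(1,cM_t)\,d\pi\qquad\text{for all }c>0. \tag{5.3}$$

*Proof.* By homogeneity, assume $|\pi|=1$. Let $\mathcal T$ be the compact set of contact triples, and let $Z=Z_t(\Gamma)$. The $t$-intermediate measures are the middle marginals of those probability measures on $\mathcal T$ whose outer marginals are $\mu_0,\mu_1$. They form a compact convex set $\mathcal N$.

For $\nu\in\mathcal N$, let $\rho$ be the density of its a.c. part. The left side of (5.3) is concave and upper semicontinuous in $\nu$. By compactness and the minimax theorem, it suffices to prove
$$\max_{\nu\in\mathcal N}\int U(\rho)\,dm\ge\int M_t\,U(1/M_t)\,d\pi \tag{5.4}$$
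for each finite positive combination $U$ of the functions $\min(\cdot,c)$. Absolute continuity of $\nu$ then follows by letting $c\to\infty$ in (5.3).

For $g\ge0$, let $V(g)=\sup_{r\ge0}(U(r)-gr)$. This is a finite positive combination of functions $(b-g)_+$. We have the usual dual formula
$$\int U(\rho)\,dm=\inf_{0\le g\in C(Z)}\Big\{\int g\,d\nu+\int_ZV(g)\,dm\Big\}.$$
Apply the minimax theorem on $\mathcal P(\mathcal T)$, with continuous multipliers $u_0,u_1$ for the marginal constraints. The left side of (5.4) becomes the infimum of
$$\int u_0\,d\mu_0+\int u_1\,d\mu_1+\int_ZV(g)\,dm \tag{5.5}$$
over continuous functions satisfying $0\le g(z)\le u_0(x_0)+u_1(x_1)$ on $\mathcal T$.

Fix such functions. Let $\bar u_i(z)$ be the minimum of $u_i(x_i)$ over the contact triples with middle point $z$. By Lemma 2(a), we have $g\le\bar u_0+\bar u_1$ and
$$\{\bar u_0\le s,\ \bar u_1\le b-s\}=Z_t\big(\Gamma\cap(\{u_0\le s\}\times\{u_1\le b-s\})\big).$$
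Apply Proposition 6 to the restriction of $\pi$ to this contact set, and integrate over $s\in\mathbb R$. This gives
$$\int_Z(b-\bar u_0-\bar u_1)_+\,dm\ge\int(b-u_0-u_1)_+M_t\,d\pi .$$
Hence $\int_ZV(g)\,dm\ge\int V(u_0+u_1)M_t\,d\pi$.

By Proposition 6, $M_t<\infty$ almost everywhere. The definition of $V$ gives
$$u_0+u_1+M_tV(u_0+u_1)\ge M_tU(1/M_t).$$
So (5.5) is at least the right side of (5.4). ∎

Integrating (5.3) against $c^{-1-1/n'}dc$ gives $S_{n'}(\nu)\ge\int M_t^{1/n'}d\pi$. For $n'\ge n$ we have $(\tau^{(t)}_{K,n'})^{n'}\le t^{n'-n}(\tau_{K,n}^{(t)})^n$ [St, II, Lemma 1.2]. By Hölder's inequality, $M_t^{1/n'}$ therefore dominates the integrand in (1.1). Thus **(5.3) implies (1.1) for all $n'\ge n$.**

## 6. Proof of Theorem B

### 6.1. Essentially non-branching fibres

**Lemma 8.** Let $F$ be essentially non-branching. For each $t$, almost every $z\in Z_t(\Gamma)$ is the time-$t$ point of only one geodesic with endpoints in $\Gamma$.

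*Proof.* Such a geodesic is determined by its unrolled geodesic, which depends only on $z$, and by its path in $F$. So we may assume $\Theta(z)>0$.

Fix $p$, and write $z=(p,y)$ and $I_i=\Theta_i/J$. Parametrise the path in $F$ with speed $J$ as $\beta:[-I_0,I_1]\to F$, with $\beta(0)=y$. For $0<s\le I_1$ and $y'\in F$, the triangle inequality gives
$$\frac{d_F(y',y_1)^2}{I_1}\le\frac{d_F(y',\beta(s))^2}{s}+(I_1-s)J^2 .$$
Together with (2.1), this yields
$$\psi(p,y')+\frac{d_F(y',\beta(s))^2}{2s}\ge\psi(p,y)+\frac{d_F(y,\beta(s))^2}{2s}.$$
For fixed $p$ and $s$, the pairs $(y,\beta(s))$ therefore form a $\sigma$-compact, $d_F^2$-cyclically monotone set.

Almost every $y$ has at most one partner in this set. Otherwise, measurable selection would give an optimal coupling with a.c. first marginal that is not induced by a map, contrary to (F2). The same holds for $s<0$. Take all rational $s$ and apply Fubini's theorem in $p$. ∎

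Let $F$ be essentially non-branching. By Lemma 8 and Lemma 5 with $\chi=x_1$, every optimal coupling of a.c. measures with compact support in $C_+$ is induced by a map. In particular it is unique.

Let $\mu_0,\mu_1$ be such measures. For each $t$, let $\Pi^t$ be an optimal dynamical plan whose time-$t$ marginal $\nu_t$ is given by Proposition 7.

All marginals of $\Pi^t$ are a.c. To see this for a time $s<t$, apply Proposition 7 to $\mu_0,\nu_t$ at time $s/t$, and glue the result to $\Pi^t|_{[t,1]}$. This gives an optimal dynamical plan that is a.c. at time $s$ and has marginal $\nu_t$ at time $t$. By Lemma 8 it equals $\Pi^t$. The case $s>t$ is symmetric.

Consequently, the coupling at times $0$ and $s$ of $\frac12(\Pi^t+\Pi^{t'})$ has a.c. marginals, so it is induced by a map. Thus $\Pi^t$ and $\Pi^{t'}$ have the same marginals at all times. Hence a single geodesic satisfies (5.3) for all $t$.

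### 6.2. Removing the support and diameter assumptions

Now let $F$ be any $(k,N)$-fibre, and let $\mu_0,\mu_1\in\mathcal P_2(C)$ be a.c. If $k>0$, replace $d_F$ by $\lambda_jd_F$, where $\lambda_j<1$ and $\lambda_j\to1$. This is a $(k,N)$-fibre of diameter less than $\varpi$. If $k\le0$, put $\lambda_j=1$. The resulting distances on $C$ satisfy $\lambda_jd_C\le d_j\le d_C$.

Restrict a $d_j$-optimal coupling of $\mu_0,\mu_1$ to a compact subset of $C_+\times C_+$, so that the restriction $\pi_j$ has mass tending to 1. Proposition 7 applies to $\pi_j$. Its conclusion remains true when $M_t$ is computed from the original densities $\rho_i$.

The marginals of $\pi_j$ are dominated by $\mu_i$, and $C$ is proper. So the couplings and the associated dynamical plans are tight. Along a subsequence, $\pi_j$ converges to a $d_C$-optimal coupling $\pi$. Both sides of (5.3) behave well in the limit:

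- The left side equals $\inf\{\int g\,d\nu+c\int(1-g)\,dm\}$, taken over continuous $g:C\to[0,1]$. It is therefore upper semicontinuous under narrow convergence.
- The integrand on the right is a bounded continuous function of $(\ell,\rho_0,\rho_1)$. Its integrals converge, by Lusin's theorem and the domination of the marginals.

Thus, for each $t$, some $t$-intermediate measure satisfies (5.3) with this $\pi$. It is a.c., as we see by letting $c\to\infty$. This proves the fixed-time statement in conclusion 2.

If $F$ is essentially non-branching, take the limit of the single dynamical plans of §6.1. It satisfies (5.3) for all $t$, so $C$ is $CD(K,n)$.

### 6.3. Arbitrary fibres with $K=0$

For $\Lambda>1$ and $n'\ge n$, put
$$G(\mu)=\int\min(\Lambda\rho,\rho^{1-1/n'})\,dm.$$
This is a mixture, of total weight $\Lambda$, of the functionals $\int\min(\rho,c)\,dm$. Hence it is narrowly upper semicontinuous.

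By §6.2, any two a.c. measures have an a.c. midpoint $\nu$ such that, for all $\Lambda$ and $n'$,
$$G(\nu)\ge\int\min\big(\Lambda,M_{1/2}^{1/n'}\big)\,d\pi\ge\tfrac12G(\mu_0)+\tfrac12G(\mu_1).$$
Iterating midpoints and using upper semicontinuity gives a geodesic with $G(\mu_t)\ge(1-t)G(\mu_0)+tG(\mu_1)$ for all $t$. Letting $n'\to\infty$ shows that $\mu_t$ is a.c. Letting $\Lambda\to\infty$ instead gives (1.1). This completes conclusion 1.

### 6.4. The reduced condition

We use the midpoint iteration of [BS1]. If $K>0$, then (H) and the Bonnet–Myers theorem give $\operatorname{diam}C\le\pi\sqrt{(n-1)/K}$. So the coefficients $\sigma=\sigma_{K/n'}$ are finite in all cases.

First assume the support and diameter conditions of §§2–5. Split an optimal coupling $\pi$ into finitely many pieces $\pi^j$, according to disjoint intervals $L_j$ of values of $\ell$, each of length at most $\delta$. Let $\mu_0^j,\mu_1^j$ be the marginals of $\pi^j$. By Lemma 5, applied to the sum of two couplings, every optimal coupling of $\mu^j_0,\mu^j_1$ has lengths in $L_j$.

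Let $l_j=\inf L_j$ if $K\ge0$, and $l_j=\sup L_j$ otherwise. Construct a geodesic $(\mu^j_t)$ by iterating the midpoints of Proposition 7. Since $\tau_{K,n'}\ge\sigma_{K/n'}$, consecutive dyadic times $s<s'$ of any generation satisfy
$$S_{n'}\big(\mu^j_{(s+s')/2}\big)\ge\sigma^{(1/2)}\big((s'-s)l_j\big)\big(S_{n'}(\mu^j_s)+S_{n'}(\mu^j_{s'})\big).$$
Induction and (F1) give, for all $t$,
$$S_{n'}(\mu_t^j)\ge\sigma^{(1-t)}(l_j)S_{n'}(\mu_0^j)+\sigma^{(t)}(l_j)S_{n'}(\mu^j_1).$$

All these geodesics are carried by one contact set, so $\sum_j\mu^j_t$ is a geodesic. Its summands are mutually singular for $0<t<1$, by Lemma 2(b). Summing over $j$ and letting $\delta\to0$ gives the $CD^*$ inequality with the coupling $\pi$.

For general boundedly supported measures and general $F$, pass to the limit as in §6.2. Use (F1) on the left side, and truncation and Lusin's theorem on the right. Absolute continuity follows by letting $n'\to\infty$. Theorem B is proved. ∎

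## 7. Proofs of Theorem A and Corollary C

We use the following results of Alexander and Bishop ([AB1]; [AB2, Theorems 2.3 and 2.4]).

**(AB+)** Under the hypotheses of Theorem A on $(B,f,\kappa,k)$, we have $f^{-1}(0)=\partial B$. Moreover, $B\times_fY$ has curvature $\ge\kappa$ for every finite-dimensional Alexandrov space $Y$ of curvature $\ge k$.

**(AB–)** Suppose a warped product $X\times_wY$ is a finite-dimensional Alexandrov space of curvature $\ge\kappa$, where $Y$ is not a point and $w\not\equiv0$ is Lipschitz on bounded sets. Then $w$ is $\mathcal F\kappa$-concave.

*Proof of Theorem A.* If $f$ vanishes somewhere, then $k>0$. Otherwise $f$ and its gradient would vanish at a boundary point, and $\mathcal F\kappa$-concavity would force $f\equiv0$. So for parts 1 and 2 it remains to verify (H) with $m_B=f^N\mathcal H^d$.

Let $I$ and $g$ be as in (H). By (AB+), $X=B\times_fI$ is a $(d+1)$-dimensional Alexandrov space of curvature $\ge\kappa$. It is therefore non-branching, and $(X,\mathcal H^{d+1})$ is $CD(d\kappa,d+1)$ [P, ZZ].

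Near a point with $f(p)>0$, the metric of $X$ is bi-Lipschitz to the product metric of $B$ and $f(p)I$, with constant arbitrarily close to 1. Thus $\mathcal H^{d+1}=f\,\mathcal H^d\otimes dr$, and
$$m_B\otimes g^{N-1}dr=w^{N-1}\mathcal H^{d+1},\qquad w(p,r)=f(p)g(r).$$

We claim that $w$ is $\mathcal F\kappa$-concave. Extend $g$ to a solution on $\mathbb R$. Let $I^*$ be the closure of the component of $\{g>0\}$ that contains $I$. For a sufficiently short circle $S$, the surface $Y=I^*\times_gS$ has constant curvature $k$ away from at most two cone points, of angle at most $2\pi$. So $Y$ has curvature $\ge k$. By (AB+), the space
$$B\times_fY=(B\times_fI^*)\times_wS$$
has curvature $\ge\kappa$. The function $w$ is Lipschitz on bounded sets, since along curves $|(fg)'|\le g\,|f'|+|g_r|\,f|\dot r|$. Now (AB–) proves the claim, because $X$ embeds isometrically in $B\times_fI^*$.

Along geodesics of $X$ we therefore have
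$$w(\gamma_t)\ge\sigma^{(1-t)}_\kappa(\ell)w(\gamma_0)+\sigma_\kappa^{(t)}(\ell)w(\gamma_1).$$
Combine this with the pointwise inequality (F2) for $(X,\mathcal H^{d+1})$, using Hölder's inequality and the identity
$$\big(\tau^{(t)}_{d\kappa,d+1}\big)^{d+1}\big(\sigma_\kappa^{(t)}\big)^{N-1}=t\,\big(\sigma^{(t)}_\kappa\big)^{n-1}=\big(\tau^{(t)}_{K,n}\big)^n .$$
The result is the pointwise $CD(K,n)$ inequality for $w^{N-1}\mathcal H^{d+1}$. So (H) holds, and Theorem B gives parts 1 and 2.

For part 3, an RCD fibre is essentially non-branching [RS], so $C$ is $CD(K,n)$. It remains to show that $C$ is infinitesimally Hilbertian.

The space $(B,\mathcal H^d)$ is RCD, and products of RCD spaces are infinitesimally Hilbertian [AGS]. For each $\delta>0$, every $(p,y)\in C_+$ has a neighbourhood on which $d_C$ is $(1+\delta)$-bi-Lipschitz to the product metric of $B$ and $f(p)F$. On that neighbourhood, $m$ has a density with respect to $\mathcal H^d\otimes m_F$ that is bounded above and away from zero.

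Minimal weak upper gradients are local and are unaffected by such a change of measure. Under such a change of metric they change by a factor at most $1+\delta$. So they satisfy the parallelogram identity almost everywhere on $C_+$, up to a factor $(1+\delta)^4$. Let $\delta\to0$, and recall that $m(C\setminus C_+)=0$. ∎

*Proof of Corollary C.* The space $B\times_fI$ is a geodesically convex subset of the complete Riemannian manifold $B\times_f\mathbb R$, so it is non-branching. The $N$-Ricci curvature of $(I,g^{N-1}dr)$ is $(N-1)k$. By [K1, Proposition 3.2], the $(N+d)$-Ricci tensor of $B\times_f^NI$ at a vector $\xi+v\partial_r$ equals
$$\Big(\mathrm{Ric}_B-N\frac{\nabla^2f}{f}\Big)(\xi,\xi)+\big((N-1)k-f\Delta f-(N-1)|\nabla f|^2\big)v^2\ \ge\ K\big(|\xi|^2+f^2v^2\big).$$
This bound implies $CD(K,N+d)$ on the convex set [St]. So (H) holds, and Theorem B applies. ∎
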